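\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sff}{\mathrm{I\!I}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
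\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Deforming free boundary CMC hypersurfaces]{Deforming free boundary CMC hypersurfaces without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53A10, 58E12, 58E05, 58J50}

\begin{document}

\begin{abstract}
We prove a deformation theorem for free boundary constant mean curvature (CMC) hypersurfaces that may carry Jacobi fields unrelated to ambient symmetries. The metric, the mean curvature and the contact angle can be perturbed arbitrarily. Equivariant nondegeneracy is replaced by a one-sided inequality, which is also necessary for isolated hypersurfaces of nullity one. We verify it for minimal surfaces that maximize the first Steklov eigenvalue. As a result, every compact orientable surface with boundary embeds as a free boundary surface of any small constant mean curvature in every Riemannian ball close enough to the Euclidean one.
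\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a hypersurface that cuts off a compact region $\Omega$ from a Riemannian manifold with boundary. It has constant mean curvature $h_0$ and meets the boundary orthogonally exactly when $\Omega$ is critical for
\[
\cA(\Omega)=\Area(\Sigma)-h_0\Vol(\Omega).
\]
These free boundary CMC hypersurfaces describe interfaces at equilibrium in a container. One would like to know which of them survive a small change of the container, the pressure, or the contact angle.

Bettiol, Piccione and Santoro \cite{BPS} proved that such a hypersurface $\Sigma_0$ can be deformed under two assumptions. First, $\Sigma_0$ is \emph{equivariantly nondegenerate}: all of its Jacobi fields come from Killing fields. Second, these Killing fields extend smoothly to the perturbed metrics. It is known how to do without the second assumption at the cost of uniqueness, see White \cite{Wh91} and, for singular minimal submanifolds, Carlotto, Li and Wang \cite{CLW}. These results retain the first assumption, which is hard to check. In the unit ball $B^3\subset\R^3$, it is known for the disk and the critical catenoid \cite{BPS,MNS}, for the prismatic surfaces of genus zero \cite{KS,Tran}, for a surface of genus one with connected boundary \cite{KS}, and for a surface of genus zero without symmetries \cite{PSW}. Some gluing examples of large topological complexity are nondegenerate within their symmetry class \cite{CSW}.

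We replace equivariant nondegeneracy with an inequality. Say that $\Sigma_0$ is \emph{semi-nondegenerate} if, for one choice of sign,
\begin{equation}\label{eq:semi}
\pm\big(\cA(\Omega)-\cA(\Omega_0)\big)\le C\int_\Sigma (H-h_0)^2
\end{equation}
for all hypersurfaces $\Sigma$ that are orthogonal to the boundary and close to the connected component of $\Sigma_0$ in the space of solutions. It is enough to have this among the hypersurfaces invariant under a group of isometries whose order is a power of $2$, see Definition~\ref{def:semi}. Equivariant nondegeneracy gives both signs at once. A single sign puts no bound on the nullity, and allows Jacobi fields that are not integrable.

\begin{mainthm}
Let $\Sigma_0$ be a semi-nondegenerate free boundary CMC hypersurface of $(M,g_0)$ with mean curvature $h_0$, whose connected component $\cK$ among the free boundary hypersurfaces of mean curvature $h_0$ is compact. If a metric $g$ and functions $h$ and $\beta$ are sufficiently $C^3$-close to $g_0$, $h_0$ and $0$, then $(M,g)$ contains a hypersurface close to $\cK$ that has mean curvature $h$ and meets $\partial M$ at the angle $\arccos\beta$.
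\end{mainthm}

The precise statement is Theorem~\ref{thm:main}. Nothing is required of the Killing fields of $g$, nor of the normal direction of $\partial M$, which is kept fixed in \cite{BPS}. When the assumptions of \cite{BPS} hold, the same construction returns their smooth family and its uniqueness (Proposition~\ref{prop:eqnondeg}). The Main Theorem is false if either of its hypotheses is omitted. Moreover, an isolated hypersurface of nullity one survives all perturbations \emph{if and only if} it is semi-nondegenerate (Proposition~\ref{prop:nullityone}).

The proof reduces the problem, near the whole of $\cK$, to a function on an open subset of $\R^N$. For this we use a penalization in the spirit of White \cite{Wh94}. Inequality \eqref{eq:semi} produces a linking, and hence a nonzero local homology class for the symmetric problem. Smith theory then shows that the full problem has nonzero local homology as well. The stability of local homology is classical \cite{Chang,Conley}, and Smith theory has been applied to Conley indices in \cite{Floer,LM}.

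The advantage of \eqref{eq:semi} is that it can be proved without knowing the Jacobi fields. We do so for the minimal surfaces in $B^3$ obtained by maximizing the first Steklov eigenvalue, due to Fraser and Schoen \cite{FS} and to Karpukhin, Kusner, McGrath and Stern \cite{KKMS}. Deforming the surfaces of \cite{FS} was proposed in \cite[Rem.~8.5]{BPS}, where their nondegeneracy was left open. The surfaces of \cite{KKMS} realize all topological types, and we obtain the following.

\begin{theorem*}
Let $\gamma\ge0$ and $b\ge1$. For all $(g,h,\beta)$ sufficiently $C^3$-close to $(g_{\mathrm{Eucl}},0,0)$, the ball $(B^3,g)$ contains a properly embedded surface of genus $\gamma$ with $b$ boundary components, mean curvature $h$, and contact angle $\arccos\beta$.
\end{theorem*}

To our knowledge, this is new already for free boundary surfaces of constant mean curvature $h\neq0$ in the Euclidean ball. It also appears to be new for free boundary minimal surfaces in nearby balls, including those of constant curvature. Earlier results cover the types for which nondegeneracy is known, as well as minimal disks and annuli in convex balls of nonnegative Ricci curvature \cite{KoShao,MNS,SSWZ}. Non-rotational CMC annuli in space form balls were found in \cite{CFM}.

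Our results have three limitations. We do not characterize the hypersurfaces that survive when the nullity exceeds one. In the degenerate case, the perturbed hypersurfaces accumulate somewhere on $\cK$, and we do not show that they approach $\Sigma_0$ itself. Finally, the admissible size of the perturbation of $B^3$ depends on $\gamma$ and $b$.

Section~\ref{sec:basic} sets up the problem, and Section~\ref{sec:reduction} reduces it to finite dimensions. The topological argument is in Section~\ref{sec:topology}. Section~\ref{sec:deformation} contains the proof of the Main Theorem and discusses its hypotheses. An eigenvalue estimate for almost minimal surfaces is proved in Section~\ref{sec:steklov} and applied to the unit ball in Section~\ref{sec:ball}.

\section{Capillary hypersurfaces}\label{sec:basic}

\subsection{Regions and data}
Fix a Riemannian manifold with boundary $(M,g_0)$ of dimension $n+1$, and $h_0\in\R$. A \emph{region} is a compact domain $\Omega\subset M$ whose topological boundary in $M$ is a smooth embedded hypersurface $\Sigma$, transverse to $\partial M$, with $\partial\Sigma=\Sigma\cap\partial M$. A region and its hypersurface always carry the same subscripts. Given a metric, $\nu$ is the unit normal pointing out of $\Omega$, the mean curvature is $H=\operatorname{div}_\Sigma\nu$, and $\theta$ is the angle between $\Sigma$ and $\partial M$ inside $\Omega$. We call $\Omega$ and $\Sigma$ \emph{normal} if $\theta\equiv\pi/2$ for the metric $g_0$.

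A \emph{datum} is a triple $p=(g,h,\beta)$ consisting of a smooth metric and smooth functions $h\colon M\to\R$ and $\beta\colon\partial M\to\R$. Data carry the topology of $C^3$-convergence on compact sets. The critical points of
\[
\cA_p(\Omega)=\Area_g(\Sigma)-\int_\Omega h\,\dd v_g-\int_{\Omega\cap\partial M}\beta\,\dd a_g
\]
are the regions with $H=h$ and $\cos\theta=\beta$, and we call them \emph{$p$-solutions}. Set $p_0=(g_0,h_0,0)$ and $\cA=\cA_{p_0}$, and let $\cS$ be the set of $p_0$-solutions.

\subsection{Charts}
Given a region $\Omega$, choose a compactly supported vector field that is tangent to $\partial M$ and transverse to $\Sigma$. If $\Omega$ is normal, we take it equal to $\nu$ along $\Sigma$. With $\Phi_t$ its flow, the regions near $\Omega$ are bounded by the graphs $\{\Phi_{u(x)}(x):x\in\Sigma\}$ of small functions $u$. Fix $\alpha\in(0,1)$ and topologize the set of regions by the $C^{2,\alpha}$-norm of $u$.

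In such a chart, the Euler--Lagrange operator of $\cA_p$, including its boundary part, is a smooth map
\[
C^{2,\alpha}(\Sigma)\longrightarrow C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)
\]
defined near $0$. This map and its derivative are jointly continuous in $(u,p)$. Since the boundary condition is treated as part of the equation, the chart does not depend on $p$.

\subsection{Jacobi fields}
The Hessian of $\cA$ at $\Omega\in\cS$ is
\[
Q_\Sigma(\psi)=\int_\Sigma\Big(|\nabla\psi|^2-\big(|\sff^\Sigma|^2+\Ric(\nu,\nu)\big)\psi^2\Big)+\int_{\partial\Sigma}\sff^{\partial M}(\nu,\nu)\,\psi^2,
\]
where $\sff^{\partial M}$ is negative definite for the Euclidean ball. The linearized Euler--Lagrange operator is the Robin problem associated with $Q_\Sigma$, which is Fredholm of index zero. The elements of $\ker Q_\Sigma$ are the \emph{Jacobi fields}, and $\dim\ker Q_\Sigma$ is the \emph{nullity}. We call $\Omega$ \emph{equivariantly nondegenerate} if each Jacobi field equals $g_0(X,\nu)$ for some Killing field $X$ that is defined near $\Omega$ and tangent to $\partial M$.

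\begin{definition}\label{def:semi}
Let $\Gamma$ be a finite group of isometries of $(M,g_0)$ that preserves $\Omega_0\in\cS$, and let $\cK_\Gamma$ be the connected component of $\Omega_0$ among the $\Gamma$-invariant elements of $\cS$. We say that $\Omega_0$ is \emph{$\Gamma$-semi-nondegenerate} if there are a sign and a constant $C>0$ such that \eqref{eq:semi} holds for all $\Gamma$-invariant normal regions $\Omega$ in a neighborhood of $\cK_\Gamma$. It is \emph{semi-nondegenerate} if this holds for some $2$-group $\Gamma$, possibly the trivial one.
\end{definition}

\section{Reduction to finite dimensions}\label{sec:reduction}

The reduction below works near any compact set of solutions, which need not be a manifold or have constant nullity. Given a smooth map $\phi\colon M\to\R^N$, put
\[
\mu(\Omega)=\int_\Omega\phi\,\dd v_{g_0},\qquad\text{so that}\qquad \dd\mu(\psi)=\int_\Sigma\psi\,\phi .
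\]

\begin{proposition}\label{prop:reduction}
Let $\cK\subset\cS$ be compact and invariant under a finite group $\Gamma$ of isometries of $g_0$. There are an orthogonal action of $\Gamma$ on $\R^N$, an equivariant map $\phi$ for which $\mu|_\cK$ is injective, and an invariant open set $U\supset\mu(\cK)$, with the following properties. For $p$ near $p_0$, there are regions $\Omega_p(y)$, $y\in U$, and smooth functions $F_p\colon U\to\R$ such that, writing $\Omega(y)$ and $F$ when $p=p_0$:
\begin{itemize}
\item[(a)] $\Omega_p(y)$ is continuous in $(y,p)$, $\Omega(\mu(\Omega))=\Omega$ for $\Omega\in\cK$, and $F_p\to F$ in $C^2_{\mathrm{loc}}$ as $p\to p_0$. If $p$ is $\Gamma$-invariant, then $F_p$ is invariant and $y\mapsto\Omega_p(y)$ is equivariant.
\item[(b)] If $\nabla F_p(y)=0$, then $\Omega_p(y)$ is a $p$-solution and $\mu(\Omega_p(y))=y$. Every $p$-solution in a fixed neighborhood of $\cK$ arises in this way.
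\item[(c)] $\Omega(y)$ is normal, its mean curvature is $h_0+\langle\nabla F(y),\phi\rangle$, and
\[F(y)=\cA(\Omega(y))+\tfrac12|\nabla F(y)|^2.\]
\item[(d)] For $\Omega\in\cK$, the map $\dd\mu$ is an isomorphism from $\ker Q_\Sigma$ onto $\ker D^2F(\mu(\Omega))$. Its inverse is the restriction of the derivative of $y\mapsto\Omega(y)$.
\end{itemize}
If $p$ depends smoothly on finitely many parameters, so do $\Omega_p(y)$ and $F_p$.
\end{proposition}

\begin{proof}
Consider the penalized functional
\[
G_{y,p}(\Omega)=\cA_p(\Omega)+\tfrac12|\mu(\Omega)-y|^2 .
\]
Every $p$-solution $\Omega$ is critical for $G_{\mu(\Omega),p}$. If $\Omega\in\cS$, the Hessian of $G_{\mu(\Omega),p_0}$ at $\Omega$ is
\begin{equation}\label{eq:hess}
Q_\Sigma(\psi)+|\dd\mu(\psi)|^2 .
\end{equation}
For a single $\Omega$, this form is coercive on $H^1(\Sigma)$ if the components of $\phi$ restrict to large multiples of an orthonormal basis of the nonpositive eigenspaces of $Q_\Sigma$. Coercivity persists at nearby solutions, and is preserved when components are added to $\phi$. By compactness, we may assume that it holds for all $\Omega\in\cK$.

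The linearized Euler--Lagrange operator of $G_{\mu(\Omega),p_0}$ at $\Omega\in\cK$ is then injective and Fredholm of index zero, hence invertible. The Implicit Function Theorem gives:
\begin{itemize}
\item[$(*)$] for $(y,p)$ near $(\mu(\Omega),p_0)$, the functional $G_{y,p}$ has exactly one critical point near $\Omega$. It is smooth in $y$, and both it and its $y$-derivative are continuous in $(y,p)$.
\end{itemize}
These critical points are smooth regions by elliptic regularity. In particular, $\mu$ is locally injective on $\cK$, so the pairs of distinct elements of $\cK$ with equal $\mu$ form a compact set. Each such pair is separated by the integral of some function, so adding finitely many components makes $\mu|_\cK$ injective. Finally, replace $\phi$ with $(\phi\circ\gamma)_{\gamma\in\Gamma}$, which is equivariant for a permutation action.

Let $\mathcal Z$ be the set of triples $(\Omega,y,p)$ with $\Omega$ critical for $G_{y,p}$. The projection of $\mathcal Z$ to the variables $(y,p)$ is injective on the compact set $\{(\Omega,\mu(\Omega),p_0):\Omega\in\cK\}$. By $(*)$, it is a local homeomorphism at the points of that set. It is therefore a homeomorphism on a neighborhood of that set, which we may take to be $\Gamma$-invariant. Its inverse defines $\Omega_p(y)$, and we put $F_p(y)=G_{y,p}(\Omega_p(y))$. Criticality of $\Omega_p(y)$ gives
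\begin{equation}\label{eq:gradient}
\nabla F_p(y)=y-\mu(\Omega_p(y)),\qquad
\dd\cA_p=\langle\nabla F_p(y),\dd\mu\rangle\quad\text{at }\Omega_p(y).
\end{equation}
Statements (a), (b) and (c) follow from \eqref{eq:gradient} and uniqueness.

For (d), let $\psi$ be the derivative of $\Omega(y)$ at $y=\mu(\Omega)$ in the direction $v$. Differentiating \eqref{eq:gradient},
\[
D^2F\,v=v-\dd\mu(\psi),\qquad Q_\Sigma(\psi,\cdot)=\langle v-\dd\mu(\psi),\dd\mu(\cdot)\rangle .
\]
The second equation determines $\psi$, because \eqref{eq:hess} is coercive. Thus $D^2F\,v=0$ if and only if $v=\dd\mu(\psi_0)$ for some $\psi_0\in\ker Q_\Sigma$, and in that case $\psi=\psi_0$.
\end{proof}

\begin{corollary}\label{cor:loccompact}
The space $\cS$ is locally compact, and $\cA$ is constant on its compact connected subsets.
\end{corollary}

\begin{proof}
By (a) and (b), $\cS$ is locally homeomorphic to the critical set of a smooth function on an open subset of $\R^N$. By (c) and Sard's theorem, the image under $\cA$ of a compact subset of $\cS$ has measure zero.
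\end{proof}

We write $U^\Gamma$ for the fixed set of $\Gamma$ in $U$. Along $U^\Gamma$, the gradient of an invariant function is tangent to $U^\Gamma$.

\begin{lemma}\label{lem:equiv}
In Proposition~\ref{prop:reduction}, suppose that $\Omega_0\in\cK$ is $\Gamma$-invariant and $\cK_\Gamma\subset\cK$, and let $a=\cA(\Omega_0)$. Then $\Omega_0$ is $\Gamma$-semi-nondegenerate if and only if, for some sign and some $C>0$,
\begin{equation}\label{eq:semiF}
\pm(F-a)\le C\,|\nabla F|^2
\end{equation}
on a neighborhood of $\mu(\cK_\Gamma)$ in $U^\Gamma$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:semi} to $\Omega(y)$ and using (c) gives \eqref{eq:semiF}. Conversely, let $\Omega$ be normal, invariant, and close to a point of $\cK_\Gamma$. Put $y=\mu(\Omega)\in U^\Gamma$ and $\delta=\|H-h_0\|_{L^2}$. In a chart centered at that point, let $u$ and $v$ represent $\Omega$ and $\Omega(y)$. The Hessian of $G=G_{y,p_0}$ is bounded and uniformly coercive on $H^1$ throughout a $C^1$-ball containing $u$ and $v$. We have $\dd G(v)=0$, and $\dd G(u)=\dd\cA(u)$ has norm at most $C\delta$ in the dual of $H^1$. Hence $\|u-v\|_{H^1}\le C\delta$, and
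\[
|\cA(\Omega)-F(y)|=|G(u)-G(v)|\le C\delta^2,\qquad |\nabla F(y)|=|\mu(\Omega)-\mu(\Omega(y))|\le C\delta .
\]
So \eqref{eq:semiF} implies \eqref{eq:semi}, with a uniform constant because $\cK_\Gamma$ is compact.
\end{proof}

\section{Critical sets that cannot be removed}\label{sec:topology}

Two-sided versions of \eqref{eq:semiF} are known to force the Morse--Bott condition, see Feehan \cite{Feehan} and Rebjock and Boumal \cite{RB}. We use a submanifold similar to the one in \cite{RB} to show that one side forces a linking.

\begin{lemma}\label{lem:linking}
Let $F$ be a smooth function satisfying \eqref{eq:semiF} on an open subset $O$ of a Euclidean space. Assume that $Z=\{y\in O:F(y)=a,\ \nabla F(y)=0\}$ is compact and nonempty. Then there are compact submanifolds $W_\pm\subset O$, possibly with boundary and of complementary dimensions, that meet transversally at a single interior point and satisfy
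\[
F\le a\ \text{on }W_-,\quad F<a\ \text{on }\partial W_-,\quad F\ge a\ \text{on }W_+,\quad F>a\ \text{on }\partial W_+ .
\]
\end{lemma}

\begin{proof}
Replacing $F-a$ with $a-F$ exchanges $W_-$ and $W_+$, so we may assume that $F-a\le C|\nabla F|^2$. For $z\in Z$, let $k(z)$ be the number of positive eigenvalues of $D^2F(z)$. For $y$ near $z$, let $P(y)$ be the spectral projection of $D^2F(y)$ corresponding to its $k(z)$ largest eigenvalues. It is smooth in $y$. The derivative of $P\nabla F$ at $z$ is $P(z)D^2F(z)$. Hence, near $z$,
\[
W_z=\{y:P(y)\nabla F(y)=0\}
\]
is a submanifold of codimension $k(z)$ with $T_zW_z=\ker P(z)$, and it contains all critical points of $F$. Let $f=F|_{W_z}$. For $y\in W_z$, the vector $\nabla F(y)$ lies in $\ker P(y)$, which is close to $T_yW_z$. Thus $|\nabla F|\le2|\nabla f|$ on $W_z$ near $z$.

\begin{claim}
$f\le a$ near $z$.
\end{claim}

The Hessian of $f$ at $z$ is nonpositive, so $f(y)\le a+o(|y-z|^2)$. On the set $\{f>a\}$, we have $|\nabla\sqrt{f-a}\,|\ge c:=1/(4\sqrt C)$. Suppose that $f(y)>a$, with $r=|y-z|$ small. Following the gradient line of $f$ upward from $y$ for length $r$, we reach a point $y'$ with $|y'-z|\le2r$ and $f(y')\ge a+c^2r^2$. This is impossible for small $r$, which proves the claim.

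A point of $W_z$ near $z$ at which $f=a$ is thus a local maximum of $f$. It is then critical for $F$, so it lies in $Z$. Conversely, each $z'\in Z$ near $z$ is a local maximum of $f$, and therefore $k(z')\le k(z)$. The opposite inequality holds by continuity, so $k$ is locally constant on $Z$. After shrinking $O$, we may assume that $k$ is constant on $Z$. Then $P$ is defined near all of $Z$, and the $W_z$ fit together into a submanifold $W\supset Z$ with $F<a$ on $W\setminus Z$.

Let $W_-$ be a compact neighborhood of $Z$ in $W$ with smooth boundary. Let $W_+$ be a small closed disk centered at some $z\in Z$ in the affine space $z+\operatorname{im}P(z)$. Since $F>a$ on $W_+\setminus\{z\}$, these submanifolds have the required properties.
\end{proof}

Homology is taken with $\Z_2$ coefficients. We use Smith's theorem in the following form \cite[Ch.~III, \S7]{Bredon}. If a finite $2$-group $\Gamma$ acts on a finite-dimensional separable metric space $X$, preserving a closed subset $X'$, and the \v Cech cohomology $\check H^*(X,X';\Z_2)$ vanishes, then so does $\check H^*(X^\Gamma,X'^{\,\Gamma};\Z_2)$.

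\begin{proposition}\label{prop:persist}
Let a finite $2$-group $\Gamma$ act orthogonally on $\R^N$. Let $F$ be a smooth invariant function with compact critical set on an invariant open set $U$. Suppose that the critical set of $F|_{U^\Gamma}$ has a connected component $Z_0$ on which $F=a$, and that \eqref{eq:semiF} holds near $Z_0$ in $U^\Gamma$. Then every smooth function on $U$ that is sufficiently close to $F$ in $C^1_{\mathrm{loc}}$ has a critical point.
\end{proposition}

\begin{proof}
Let $\chi\colon U\to[0,1]$ be smooth, invariant, compactly supported, and equal to $1$ on an open neighborhood $U_1$ of the critical set. Put $E=(\R^N)^\Gamma$ and
\[
Z_a=\{y\in U^\Gamma:F(y)=a,\ \nabla F(y)=0\}.
\]
The set $Z_0$ is a component of the compact space $Z_a$, so it has arbitrarily small compact open neighborhoods in $Z_a$. We can therefore apply Lemma~\ref{lem:linking} to a suitable open subset of $U_1\cap E$, obtaining $W_\pm\subset U_1\cap E$.

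For a smooth function $G$ on $U$, consider the sets
\[
X_s(G)=\{y\in U:G(y)\le a+s\chi(y)\},
\]
which increase with $s$, and write $X_s=X_s(F)$. They have the following property.
\begin{itemize}
\item[$(\dagger)$] If $a$ is a regular value of $G-s\chi$ for all $s\in[s_0,s_1]$, then the inclusion $X_{s_0}(G)\subset X_{s_1}(G)$ is a homotopy equivalence.
\end{itemize}
Indeed, take a compactly supported time-dependent vector field that equals $\chi\nabla(G-s\chi)/|\nabla(G-s\chi)|^2$ along $\{G-s\chi=a\}$. Its flow carries $X_{s_0}(G)$ onto $X_s(G)$, and so gives a homotopy from the inclusion to a homeomorphism.

Choose $c,\varepsilon_0>0$ such that $|\nabla F|\ge2c$ and $\varepsilon_0|\nabla\chi|\le c$ on $\supp\chi\setminus U_1$. For $|s|\le\varepsilon_0$, the functions $F-s\chi$ and $F$ have the same critical points, and their values there differ by $s$. By Sard's theorem, we can choose $0<\delta<\varepsilon<\varepsilon_0/2$ so that $F$ has no critical value within distance $\delta$ of $a+\varepsilon$ or $a-\varepsilon$. We take $\varepsilon$ so small that $F<a-\varepsilon$ on $\partial W_-$ and $F>a+\varepsilon$ on $\partial W_+$.

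\begin{claim}\label{claim:homology}
$H_*(X_\varepsilon,X_{-\varepsilon})\neq0$.
\end{claim}

By construction, there are inclusions of pairs
\[
(W_-,\partial W_-)\subset(X_\varepsilon^\Gamma,X_{-\varepsilon}^\Gamma)\subset(E\setminus\partial W_+,E\setminus W_+).
\]
The mod $2$ intersection number with $W_+$ is a homomorphism on the homology of the last pair, and it takes the value $1$ on the fundamental class of $W_-$. Hence $H_*(X_\varepsilon^\Gamma,X_{-\varepsilon}^\Gamma)\ne0$. The sets $X_{\pm\varepsilon}$ and $X_{\pm\varepsilon}^\Gamma$ are regular sublevel sets in $U$ and $U^\Gamma$, so \v Cech and singular cohomology agree for these pairs. The claim follows from Smith's theorem.

Now suppose that $\widetilde F$ has no critical points, and put $G=F+\chi(\widetilde F-F)$. If $\widetilde F$ is close enough to $F$, then $|\widetilde F-F|\le\delta$ and $|\nabla(G-F)|<c$ on $\supp\chi$. For $|s|\le\varepsilon_0$, the function $G-s\chi$ then has no critical points: it equals $\widetilde F-s$ on $U_1$, it equals $F$ off $\supp\chi$, and its gradient is nonzero in between. So $H_*(X_\varepsilon(G),X_{-\varepsilon}(G))=0$ by $(\dagger)$. On the other hand,
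\[
(X_{\varepsilon-\delta},X_{-\varepsilon-\delta})\subset\big(X_\varepsilon(G),X_{-\varepsilon}(G)\big)\subset(X_{\varepsilon+\delta},X_{-\varepsilon+\delta}).
\]
By $(\dagger)$, the composite inclusion induces an isomorphism between two groups isomorphic to $H_*(X_\varepsilon,X_{-\varepsilon})$. This contradicts Claim~\ref{claim:homology}.
\end{proof}

\section{The deformation theorem}\label{sec:deformation}

\subsection{Statement and proof}
We can now prove the Main Theorem, together with a version for arbitrary finite groups.

\begin{theorem}\label{thm:main}
Let $\Omega_0\in\cS$ be $\Gamma$-semi-nondegenerate, and assume that its connected component $\cK$ in $\cS$ is compact. Let $\cV$ be a neighborhood of $\cK$ in the space of regions.
\begin{itemize}
\item[(i)] If $\Gamma$ is a $2$-group, then for every datum $p$ close enough to $p_0$ there is a $p$-solution in $\cV$.
\item[(ii)] For any finite $\Gamma$, and every $\Gamma$-invariant datum $p$ close enough to $p_0$, there is a $\Gamma$-invariant $p$-solution in $\cV$.
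\end{itemize}
\end{theorem}

\begin{proof}
A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighborhoods. By Corollary~\ref{cor:loccompact}, there is thus a compact open subset $\cK'$ of $\cS$ with $\cK\subset\cK'\subset\cV$. Since $\Gamma$ fixes $\Omega_0$, it preserves $\cK$. Intersecting $\cK'$ with its translates, we may assume that $\cK'$ is invariant.

Apply Proposition~\ref{prop:reduction} to $\cK'$. Shrink $U$ so that $\Omega_p(y)\in\cV$ for all $y\in U$ and all $p$ near $p_0$. As $\cK'$ is open in $\cS$, we can also arrange that the critical set of $F$ is exactly $\mu(\cK')$. Then $Z_0=\mu(\cK_\Gamma)$ is a component of the critical set of $F|_{U^\Gamma}$. On it, $F$ equals $a=\cA(\Omega_0)$ by Corollary~\ref{cor:loccompact}. By Lemma~\ref{lem:equiv}, \eqref{eq:semiF} holds near $Z_0$ in $U^\Gamma$.

In case (i), Proposition~\ref{prop:persist} shows that $F_p$ has a critical point $y$ when $p$ is close to $p_0$. Then $\Omega_p(y)\in\cV$ is a $p$-solution. In case (ii), apply Proposition~\ref{prop:persist} to $F|_{U^\Gamma}$ with the trivial group. A critical point of $F_p|_{U^\Gamma}$ is critical for the invariant function $F_p$, and it yields an invariant $p$-solution.
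\end{proof}

\subsection{The equivariantly nondegenerate case}
The next proposition relates Theorem~\ref{thm:main} to earlier work. The count in (i) follows the argument of \cite{Wh91}, see also \cite{CLW}. Part (ii) contains \cite[Thm.~5.1]{BPS}, and uses the same flux argument, which goes back to Kapouleas. We write $\cat$ for the Lusternik--Schnirelmann category, normalized so that a point has category $1$.

\begin{proposition}\label{prop:eqnondeg}
Let $\Omega_0\in\cS$ be equivariantly nondegenerate, and let $X_1,\dots,X_r$ be Killing fields whose normal components form a basis of $\ker Q_{\Sigma_0}$.
\begin{itemize}
\item[(i)] Suppose that $M$ is compact and the $X_i$ are defined on all of $M$. Then the component $\cK$ of $\Omega_0$ is its orbit under the identity component of the isometry group, and \eqref{eq:semi} holds near $\cK$ with both signs. For each $p$ near $p_0$, there are at least $\cat(\cK)$ distinct $p$-solutions near $\cK$.
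\item[(ii)] Let $p_\lambda$ be a smooth family of data with $p_{\lambda_0}=p_0$. Suppose that the $X_i$ belong to smooth families of vector fields $X_i^\lambda$, defined near $\Omega_0$ and tangent to $\partial M$, whose flows preserve $p_\lambda$. Then $\Omega_0$ belongs to a smooth family of $p_\lambda$-solutions, which is locally unique up to these flows.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), apply Proposition~\ref{prop:reduction} to the orbit, and let $T$ be its image under $\mu$. In case (ii), apply it to $\{\Omega_0\}$, and let $T$ be the set of points $\mu\big(\exp(\sum\xi_iX_i)\Omega_0\big)$ with $\xi\in\R^r$ small. By (d), $T$ is an $r$-dimensional manifold of critical points of $F$, and $D^2F$ is nondegenerate on its normal spaces. So, for $t\in T$ and $p$ near $p_0$, the restriction of $F_p$ to a small normal disk at $t$ has a unique critical point $y_p(t)$. The critical points of $F_p$ near $T$ are the points $y_p(t)$ for which $t$ is critical for $t\mapsto F_p(y_p(t))$.

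In case (i), this gives the count. Moreover, $|\nabla F|\ge c\dist(\cdot,T)$ and $|F-\cA(\Omega_0)|\le C\dist(\cdot,T)^2$ near $T$. Hence the orbit is a component of $\cS$, and Lemma~\ref{lem:equiv} applies with either sign.

In case (ii), take $p=p_\lambda$ and $y=y_p(t)$, so that $\nabla F_p(y)\in T_tT$. The flow of $X_i^\lambda$ preserves $\cA_p$. By \eqref{eq:gradient}, $\nabla F_p(y)$ is then orthogonal to the vectors $\dd\mu\big(g_0(X_i^\lambda,\nu)\big)$, computed at $\Omega_p(y)$. These vectors span a subspace close to $T_tT$, so $\nabla F_p(y)=0$. Thus the $p$-solutions near $\Omega_0$ are exactly the regions $\Omega_p(y_p(t))$. Taking $t=\mu(\Omega_0)$ gives a smooth family $\Omega_\lambda$. The solutions $\exp(\sum\xi_iX_i^\lambda)\Omega_\lambda$ have parameters $t(\xi,\lambda)$, and $\partial_\xi t$ is invertible at $(0,\lambda_0)$. So they exhaust all solutions in a neighborhood of $\Omega_0$ that is independent of $\lambda$.
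\end{proof}

\subsection{Necessity of the hypotheses}
In the first degenerate case, Theorem~\ref{thm:main} is optimal, even if only the metric is allowed to vary.

\begin{proposition}\label{prop:nullityone}
Let $\Omega_0$ be an isolated point of $\cS$ of nullity one. If $\Omega_0$ is not semi-nondegenerate, then there are a neighborhood $\cV$ of $\Omega_0$ and a smooth path of metrics $g_t$ starting at $g_0$ such that $\cV$ contains no $(g_t,h_0,0)$-solution for small $t>0$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:reduction} to $\{\Omega_0\}$. Use orthonormal coordinates $(\xi,\eta)$ centered at $\mu(\Omega_0)$, with the $\xi$-axis along $\ker D^2F$. For $p$ near $p_0$, solve $\partial_\eta F_p=0$ by $\eta=\eta_p(\xi)$, and put $f_p(\xi)=F_p(\xi,\eta_p(\xi))$. The $p$-solutions near $\Omega_0$ correspond to the critical points of $f_p$. Write $f=f_{p_0}$. We have
\[
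|F(\xi,\eta)-f(\xi)|\le C|\eta-\eta_{p_0}(\xi)|^2\le C'|\nabla F(\xi,\eta)|^2 .
\]
If $f$ had a local extremum at $0$, then $\Omega_0$ would be semi-nondegenerate by Lemma~\ref{lem:equiv}. Since $0$ is an isolated critical point of $f$, we may therefore assume that $f'\ge0$ near $0$, after replacing $\xi$ with $-\xi$ if necessary.

By (d), the regions $\Omega_\xi=\Omega(\xi,\eta_{p_0}(\xi))$ move at $\xi=0$ with normal velocity a Jacobi field $\psi\ne0$. Choose $w\in C^\infty_c(M)$ with $w=0$ and $\partial_\nu w=\psi$ along $\Sigma_0$. Let $g_t=e^{2tw}g_0$, and write $f_t$ for the function associated with $(g_t,h_0,0)$. Since $f_t(\xi)$ is a critical value with respect to the eliminated variables,
\[
\partial_tf_t(\xi)\big|_{t=0}=n\int_{\Sigma_\xi}w-(n+1)h_0\int_{\Omega_\xi}w .
\]
The $\xi$-derivative of the right-hand side at $0$ is $n\int_{\Sigma_0}\psi^2>0$. Hence $f_t'>f'\ge0$ on a fixed neighborhood of $0$ for all small $t>0$.
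\end{proof}

\begin{example}
Let $n\ge2$ and $M=[0,1]\times S^n$. Take a metric that equals $\dd s^2+\dd t^2+\omega(t)^2g_{S^{n-1}}$ near $\Sigma_0=\{t=0\}$, where $t$ is the latitude on $S^n$. If $\omega=1+t^3$ or $\omega=1+t^4$, then $\Sigma_0$ is a free boundary minimal hypersurface whose Jacobi fields are the constants. These do not come from Killing fields, which have zero flux through $\Sigma_0$. By the maximum principle, $\Sigma_0$ is isolated in $\cS$.

For $\omega=1+t^4$, it locally minimizes area, so it is semi-nondegenerate. It splits into three minimal slices for $\omega=1+t^4-\varepsilon t^2$, so Theorem~\ref{thm:main} cannot assert uniqueness. For $\omega=1+t^3$, it disappears when $\varepsilon t$ is added to $\omega$, because all nearby slices then have positive mean curvature.
\end{example}

\begin{remark}
Compactness of $\cK$ is needed too. A half-ball in the half-space $\{x_{n+1}\ge0\}$ is equivariantly nondegenerate, and satisfies \eqref{eq:semi} by the proof of Proposition~\ref{prop:eqnondeg} and translation invariance. But there is no free boundary solution with $h=h_0+\varepsilon x_1$ and $\varepsilon\ne0$, since translation in $x_1$ changes $\cA_p$ at the rate $-\varepsilon\Vol(\Omega)$.
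\end{remark}

\section{Steklov eigenvalues of almost minimal surfaces}\label{sec:steklov}

From now on, $(M,g_0)$ is the Euclidean unit ball $B^3$ and $h_0=0$, so $\cA$ is the area. All surfaces are connected. The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ of a compact Riemannian surface $\Sigma$ with boundary are the min-max values of $\int_\Sigma|\nabla u|^2/\int_{\partial\Sigma}u^2$. Set $\bar\sigma_1=\sigma_1\cdot\operatorname{Length}(\partial\Sigma)$.

If $\Sigma\subset B^3$ is a free boundary minimal surface, then the coordinate functions $x_1,x_2,x_3$ are Steklov eigenfunctions with eigenvalue $1$, and $\operatorname{Length}(\partial\Sigma)=2\Area(\Sigma)$. If $\Sigma$ is not flat, then $1,x_1,x_2,x_3$ are linearly independent on $\partial\Sigma$. In that case, $\sigma_4>1$ if and only if $\sigma_1=1$ with multiplicity exactly $3$.

Perturbing $\Sigma$ splits this triple eigenvalue at first order in the mean curvature. We cancel the splitting by adjusting both the conformal structure and the boundary measure, which leaves a quadratic error. The estimate can be viewed as a nonlinear relative of the comparisons between the second variations of area and energy in \cite{EM,KS}.

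\begin{proposition}\label{prop:steklov}
Let $\Sigma_*\subset B^3$ be a nonflat embedded free boundary minimal surface with $\sigma_4>1$. There is $C>0$ such that every normal surface $\Sigma$ close enough to $\Sigma_*$ carries a smooth metric $\tilde g$ with
\[
\bar\sigma_1(\Sigma,\tilde g)\ge2\Area(\Sigma)-C\int_\Sigma H^2 .
\]
The metric $\tilde g$ is invariant under every element of $\mathsf O(3)$ that preserves $\Sigma$.
\end{proposition}

\begin{proof}
Let $g$ be the induced metric on $\Sigma$, and $\delta=\|H\|_{L^2}$. A symmetric $3\times3$ matrix $A$ restricts to a quadratic form on $T\Sigma$. Let $A^\circ$ be the trace-free part of the corresponding endomorphism. On $H^1(\Sigma)$, define
\[
E_A(u,v)=\int_\Sigma\langle e^{A^\circ}\nabla u,\nabla v\rangle,\qquad
B_A(u,v)=\int_{\partial\Sigma}e^{-\langle Ax,x\rangle}uv,\qquad q_A=E_A-B_A .
\]
Since $\det e^{A^\circ}=1$, the form $E_A$ is the Dirichlet form of every metric $e^{2w}g(e^{-A^\circ}\cdot,\cdot)$. Let $g_A$ be the metric of this kind for which $w$ is $g$-harmonic and the boundary length element is $e^{-\langle Ax,x\rangle}\dd s$. Its Steklov quotient is $E_A/B_A$.

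Consider the symmetric matrix $S_\Sigma(A)=\big(q_A(x_i,x_j)\big)_{i,j}$. As $\Sigma$ is normal, integration by parts gives
\begin{equation}\label{eq:quasimode}
q_0(x_i,v)=\int_\Sigma H\nu_i\,v .
\end{equation}
In particular, $|S_\Sigma(0)|\le C\delta$.

\begin{claim}
The derivative of $S_{\Sigma_*}$ at $A=0$ is invertible.
\end{claim}

A direct computation gives
\[
\tr\big(A\cdot\dd S_{\Sigma_*}(0)[A]\big)=\int_{\Sigma_*}|A^\circ|^2+\int_{\partial\Sigma_*}\langle Ax,x\rangle^2 .
\]
Suppose that this vanishes, and let $m$ be the middle eigenvalue of $A$. On each tangent plane of $\Sigma_*$, the form $A$ is a multiple of the Euclidean one. By interlacing of eigenvalues, that multiple is $m$. So the quadratic form $A-m\,\mathrm{Id}$ vanishes on every tangent plane. A nonzero quadratic form on $\R^3$ vanishes on at most two planes through the origin, and $\Sigma_*$ is connected and not flat. Hence $A=m\,\mathrm{Id}$, and the boundary integral gives $m=0$. This proves the claim.

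By the Inverse Function Theorem, applied uniformly for $\Sigma$ near $\Sigma_*$, a fixed small ball about $0$ contains exactly one matrix $A$ with
\begin{equation}\label{eq:balanced}
S_\Sigma(A)=0,
\end{equation}
and this matrix satisfies $|A|\le C\delta$. If $R\in\mathsf O(3)$ preserves $\Sigma$, then $S_\Sigma(RAR^{-1})=RS_\Sigma(A)R^{-1}$. By uniqueness, $A$ commutes with $R$, so $\tilde g=g_A$ is $R$-invariant.

Take the trace of \eqref{eq:balanced}. Since $|x|=1$ on $\partial\Sigma$, we get
\begin{equation}\label{eq:length}
\operatorname{Length}(\partial\Sigma,\tilde g)=\sum_iB_A(x_i,x_i)=\sum_iE_A(x_i,x_i)=\int_\Sigma\tr e^{A^\circ}\ge2\Area(\Sigma).
\end{equation}

It remains to bound $\sigma_1(\tilde g)$ from below. Let $V$ be the span of $x_1,x_2,x_3$, and let $Y\subset H^1(\Sigma)$ be the $B_A$-orthogonal complement of $\R\oplus V$. Then $V\oplus Y$ has codimension one. For $\Sigma=\Sigma_*$ and $A=0$, we have $q_0\ge(1-\sigma_4^{-1})E_0$ on $Y$, so $q_0$ is coercive there. Coercivity is stable under small changes of the forms. Thus $q_A(v,v)\ge c\|v\|_{H^1}^2$ on $Y$, uniformly for $\Sigma$ near $\Sigma_*$.

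Let $u=\ell+v$ with $\ell\in V$ and $v\in Y$. By \eqref{eq:balanced}, $q_A(\ell,\ell)=0$. By \eqref{eq:quasimode} and $|A|\le C\delta$,
\[
|q_A(\ell,v)|\le C\delta\,B_A(\ell,\ell)^{1/2}\|v\|_{H^1}.
\]
Therefore
\[
q_A(u,u)=2q_A(\ell,v)+q_A(v,v)\ge-C\delta^2B_A(\ell,\ell)\ge-C\delta^2B_A(u,u).
\]
The max-min principle gives $\sigma_1(\tilde g)\ge1-C\delta^2$. Together with \eqref{eq:length}, this proves the proposition.
\end{proof}

\section{Surfaces of every topological type in the unit ball}\label{sec:ball}

\subsection{Eigenvalue maximizers}
We use the compactness theorem of Fraser and Li \cite{FL}: the properly embedded free boundary minimal surfaces of a fixed topological type in $B^3$ form a compact space in the $C^k$ topology, for every $k\ge2$. Each of these surfaces bounds two regions. Hence every connected component of $\cS$ is compact.

\begin{theorem}\label{thm:maximizers}
Let $\Omega_0\subset B^3$ be bounded by a free boundary minimal surface $\Sigma_0$ that is not a disk, and let $\Gamma\subset\mathsf O(3)$ be a finite group preserving $\Omega_0$. Assume that:
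\begin{itemize}
\item[(1)] the induced metric on $\Sigma_0$ has $\sigma_1=1$, and maximizes $\bar\sigma_1$ among $\Gamma$-invariant metrics;
\item[(2)] $\sigma_1$ has multiplicity at most $3$ for every $\Gamma$-invariant metric on $\Sigma_0$.
\end{itemize}
Then $\Omega_0$ is $\Gamma$-semi-nondegenerate, and Theorem~\ref{thm:main} applies to it.
\end{theorem}

\begin{proof}
Charts built from invariant vector fields show that nearby invariant surfaces are equivariantly diffeomorphic. So all invariant surfaces near $\cK_\Gamma$ are equivariantly diffeomorphic to $\Sigma_0$. In particular, none of them is flat.

On $\cK_\Gamma$, the condition $\sigma_4>1$ is open. By (2), it is equivalent to the closed condition $\sigma_1=1$. It holds at $\Omega_0$, and hence on all of $\cK_\Gamma$. Proposition~\ref{prop:steklov} therefore applies at every point of this compact set. For each invariant normal surface $\Sigma$ near $\cK_\Gamma$, it gives an invariant metric $\tilde g$, and (1) yields
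\[
2\Area(\Sigma)-C\int_\Sigma H^2\le\bar\sigma_1(\Sigma,\tilde g)\le\bar\sigma_1(\Sigma_0)=2\Area(\Sigma_0).
\]
This is \eqref{eq:semi} with the positive sign.
\end{proof}

\begin{remark}
In genus zero, (2) holds for all metrics \cite{FS,KKP}. The unconstrained maximizers exist and are embedded in $B^3$, by \cite[Prop.~8.1]{FS} and \cite[Cor.~1.11]{KKMS}. So Theorem~\ref{thm:maximizers} applies, with $\Gamma$ trivial, to the surfaces mentioned in \cite[Rem.~8.5]{BPS}.
\end{remark}

\subsection{Basic reflections}
Let $N$ be a compact orientable surface with boundary. Following \cite{KKMS}, an involution $\tau$ of $N$ is a \emph{basic reflection} if its fixed set separates $N$ into two halves exchanged by $\tau$, the quotient $N/\tau$ has genus zero, and the image of $\partial N$ lies in a single boundary component of $N/\tau$. We use the following result, which is \cite[Thm.~9.15 and Lem.~5.37]{KKMS} for the group $\langle\tau\rangle$; see also the account in \cite[\S1.2]{KMS}.

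\begin{theorem}[Karpukhin, Kusner, McGrath, Stern]\label{thm:kkms}
Every compact connected orientable surface $N$ with nonempty boundary has a basic reflection $\tau$ and a $\tau$-equivariant free boundary minimal embedding in $B^3$, of area less than $2\pi$, whose induced metric has $\sigma_1=1$ and maximizes $\bar\sigma_1$ among $\tau$-invariant metrics.
\end{theorem}

We also need a multiplicity bound of the kind used in \cite{KKMS}. Its short proof is recalled in Appendix~\ref{app:mult}.

\begin{lemma}\label{lem:mult}
For a metric invariant under a basic reflection $\tau$, the $\tau$-odd first Steklov eigenfunctions form a space of dimension at most $1$, and the $\tau$-even ones a space of dimension at most $2$.
\end{lemma}

\subsection{Deformations}
The theorem announced in the Introduction now follows.

\begin{theorem}\label{thm:ball}
For all $\gamma\ge0$ and $b\ge1$, there is a compact connected set $\cK$ of embedded free boundary minimal surfaces in $B^3$, of genus $\gamma$, with $b$ boundary components and area less than $2\pi$, with the following property. For each neighborhood $\cV$ of $\cK$ and every datum $p$ sufficiently $C^3$-close to $(g_{\mathrm{Eucl}},0,0)$, there is a $p$-solution in $\cV$.
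\end{theorem}

\begin{proof}
The flat disk is equivariantly nondegenerate \cite[Lem.~7.1]{BPS}, so it is covered by Proposition~\ref{prop:eqnondeg}(i). For the other types, let $\Sigma_0$ be given by Theorem~\ref{thm:kkms}, and let $\Omega_0$ be one of the regions it bounds. By Lemma~\ref{lem:mult}, the coordinate functions span the first eigenspace, and $\tau$ acts on $\R^3$ as the reflection in a plane. This reflection reverses the orientations of both $\R^3$ and $\Sigma_0$, so it preserves $\Omega_0$. The hypotheses of Theorem~\ref{thm:maximizers} thus hold with $\Gamma=\langle\tau\rangle\cong\Z_2$. Let $\cK$ be the component of $\Omega_0$, on which the area is constant by Corollary~\ref{cor:loccompact}, and apply Theorem~\ref{thm:main}(i).
\end{proof}

For instance, fix $\gamma$, $b$, and any $h\in\R$. Rescaling shows that all sufficiently small geodesic balls about a given point of a Riemannian $3$-manifold contain an embedded free boundary surface of this type with constant mean curvature $h$.

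In the unit ball $B^3_\lambda$ of the space form of curvature $\lambda$, the solutions can be arranged in continuous families.

\begin{corollary}\label{cor:arcs}
Given $\gamma\ge0$ and $b\ge1$, there is $\varepsilon>0$ with the following property. If $|h|$, $|\lambda|$ and $|\theta-\pi/2|$ are less than $\varepsilon$, then $B^3_\lambda$ contains an embedded surface of genus $\gamma$ with $b$ boundary components, constant mean curvature $h$, and contact angle $\theta$. Along any real analytic curve $(h(s),\lambda(s),\theta(s))$ starting at $(0,0,\pi/2)$, these surfaces can be chosen to depend continuously on small $s\ge0$.
\end{corollary}

\begin{proof}
Identify $B^3_\lambda$ with $B^3$, endowed with the metric
\[
\frac{4c^2}{(1+\lambda c^2|x|^2)^2}\,g_{\mathrm{Eucl}},\qquad c=\frac{\tan(\sqrt\lambda/2)}{\sqrt\lambda}.
\]
This metric is real analytic in $(x,\lambda)$ and Euclidean at $\lambda=0$. The first statement follows from Theorem~\ref{thm:ball}.

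By the same theorem and the compactness of $\cK$, there are solutions for a sequence $s_j\searrow0$ that converge to some $\Sigma_*\in\cK$. Parametrize the surfaces near $\Sigma_*$ by
\[
x\mapsto\cos u(x)\,x+\sin u(x)\,\nu(x),
\]
which sends $\partial\Sigma_*$ into $\partial B^3$. In this chart, the equations for the mean curvature and the angle form a real analytic Fredholm map of $(u,s)$. Lyapunov--Schmidt reduction identifies its zero set near $(0,0)$ with a real analytic set in a finite-dimensional space. The origin is in the closure of the part where $s>0$. The Curve Selection Lemma \cite{Loj} gives an analytic arc from the origin into that part. Near the origin, $s$ is strictly increasing along this arc, so it can be used as the parameter.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:mult}}\label{app:mult}

We use two standard facts, for which see \cite{FS,KKP}. A first Steklov eigenfunction has exactly two nodal domains. If it vanishes together with its differential at a boundary point, then its nodal set divides a neighborhood of that point into at least three sectors of alternating signs. Let $P$ be one of the two closed halves of $N$. Embed $P$ in the plane so that $\partial N\cap P$ lies on its outer boundary.

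An odd first eigenfunction vanishes on the fixed set of $\tau$. It therefore has one nodal domain in each half, and does not change sign in $P$. If there were two independent ones, some nonzero combination would have zero integral over $\partial N\cap P$. That combination would vanish on $\partial N$, which is impossible.

Suppose that the even first eigenfunctions form a space of dimension at least $3$. Fix $z\in\partial N\cap P$ off the fixed set. Some nonzero even eigenfunction $u$ vanishes at $z$ together with its tangential derivative, and then $\dd u(z)=0$ by the boundary condition. After changing the sign of $u$, there is a negative sector at $z$ between two positive ones.

As $u$ is even, the sets $\{u>0\}\cap P$ and $\{u<0\}\cap P$ are connected. Join the two positive sectors by an arc in $\{u>0\}$ lying in the interior of $P$. Together with $z$, this gives a Jordan curve that meets $\partial P$ only at $z$. The curve encloses the negative sector, and hence all of $\{u<0\}\cap P$. Thus $u\ge0$ on $\partial N$. Since $\int_{\partial N}u=0$, we get $u\equiv0$, a contradiction. \qed

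\end{document}
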